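\documentclass{article}
\usepackage{amsmath,amsfonts}
\newcommand{\E}{\mathbb E}
\newcommand{\MSE}{\textrm{MSE}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exact and rate-optimal quantum minimax limits for incoherent imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest worst-case mean-square error for estimating the separation of two equally bright incoherent sources from $L$ photons is known to lie between $4\sigma^2/L$ and $16\sigma^2/L$, where $\sigma$ is the width of a Gaussian point-spread function. I prove that it equals $4\sigma^2/L$ for every $L$, by giving an explicit estimator for spatial-mode demultiplexing (SPADE) whose error is below the quantum Cram\'er-Rao bound at every nonzero separation. A stronger limit for direct imaging then shows that SPADE is strictly superior from 12 photons onward. For $k$ sources with unknown positions and brightnesses, I prove that the quantum minimax mean-square Wasserstein error is of order $L^{-1/k}$, compared with $L^{-1/(2k-1)}$ for direct imaging, and that $1+\lceil\log_2k\rceil$ rounds of adaptive mode sorting attain this rate.
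\end{abstract}

\section{Introduction}
Quantum limits to incoherent imaging are usually expressed through the Cram\'er-Rao bound (CRB), and it is in this sense that SPADE is optimal for estimating the separation of two sources \cite{tnl,review}. The CRB does not constrain biased estimators, however, and its attainability is an asymptotic statement. Tsang addressed these issues by bounding the worst-case error of arbitrary estimators \cite{tsang18}. His quantum lower bound and his guarantee for SPADE differ by a factor of 4, and the evidence for a smaller gap came from simulations. Later work has extended the lower-bound technique \cite{tsang20} and computed Bayesian errors for particular priors \cite{zhou24}, while the related binomial minimax problem has been treated numerically \cite{ferrie}. To my knowledge, the minimax error itself has not been determined.

Less is known for more than two sources. The quantum Fisher information has been studied for source positions \cite{bisketzi} and for moments \cite{tsang19,zhou19}, and Ref.~\cite{tsang20} shows that a vanishing information forces slow convergence, without addressing attainability. Adaptive receivers have been proposed and assessed numerically \cite{grace,lee,choi}. The minimax rate of direct imaging follows from the theory of Gaussian mixtures \cite{heinrich,wu,doss}, but I know of no quantum counterpart with matching upper and lower bounds.

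Here I settle both questions. For two sources, I close the gap in Ref.~\cite{tsang18} at every photon number and also strengthen its direct-imaging limit. For any fixed number of sources, I find the quantum minimax rate and a measurement that achieves it with linear optics and photon counting.

\section{\label{sec_limits}Minimax limits to source estimation}
Take first the model of Ref.~\cite{tsang18}. Two equally bright sources in one dimension have a known centroid and an unknown separation $\theta\in[0,\infty)$. The intensity point-spread function is Gaussian with standard deviation $\sigma$, and $L\ge1$ photons are detected. The error of an estimator $\check\theta$ is $\MSE(\theta)\equiv\E_\theta(\check\theta-\theta)^2$. Reference~\cite{tsang18} proves that
\begin{align}
\sup_\theta\MSE(\theta)\ge\frac{4\sigma^2}{L}
\label{old}
\end{align}
for every quantum measurement and estimator, and that SPADE with the maximum-likelihood (ML) estimator has $\MSE(\theta)\le16\sigma^2/L$. The main result of this paper is that, for every $L$,
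\begin{align}
\min_{\textrm{measurement},\,\check\theta}\ \sup_\theta\MSE(\theta)=\frac{4\sigma^2}{L},
\label{exact}
\end{align}
with the minimum attained by SPADE and the estimator of Sec.~\ref{sec_attain}. Adaptive or collective measurements therefore cannot improve the worst-case error, however few photons are available.

For direct imaging with any estimator, Appendix~\ref{app_direct} proves that
\begin{align}
\sup_\theta\MSE^{(\textrm{direct})}(\theta)
\ge\frac{2\sigma^2}{\sqrt L}\cos^{2L}\frac{1}{\sqrt{2L}}
\ge\frac{1.155\,\sigma^2}{\sqrt L}.
\label{direct}
\end{align}
The constant in Ref.~\cite{tsang18} is $\sqrt2/3\approx0.471$. The bounds there certify the superiority of SPADE for $L>1152$, whereas Eqs.~(\ref{exact}) and (\ref{direct}) do so for $L\ge12$. Some threshold is necessary: for a single photon detected at a distance $|x|$ from the centroid, the direct-imaging estimator $2|x|$ has an error of at most $4\sigma^2$.

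Now consider at most $k$ sources in $D$ dimensions, about which nothing is known except that they lie in the unit ball. The object is a probability measure $F$ with at most $k$ atoms, whose weights are the relative brightnesses. Call this class $\mathcal F_k$. Let $\psi\in L^2(\mathbb R^D)$ be the known, normalized point-spread function for the field, and let $\psi_x\equiv\psi(\cdot-x)$. The $L$ photons are in the state $\rho_F^{\otimes L}$, where \cite{tnl,tsang19}
\begin{align}
\rho_F=\int|\psi_x\rangle\langle\psi_x|\,dF(x).
\end{align}
I assume only that the $k$th derivative of $\psi$ along one axis is square-integrable, which holds for a Gaussian and for any finite aperture.

Since sources may merge or be arbitrarily dim, I follow the mixture literature and use the Wasserstein distance $W_p(F,G)\equiv\min(\E|X-X'|^p)^{1/p}$, minimized over couplings of $X\sim F$ and $X'\sim G$. Appendices~\ref{app_lower} and \ref{app_upper} prove that, for $1\le p\le k$ and all $L$,
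\begin{align}
\frac{c}{L^{1/k}}\le
\inf_{\textrm{measurement},\,\check F}\ \sup_{F\in\mathcal F_k}\E_F W_p^2(\check F,F)
\le\frac{C}{L^{1/k}}.
\label{many}
\end{align}
Throughout, $c$ and $C$ denote positive constants that depend only on $\psi$, $D$, and $k$ and may change from line to line. The infimum includes collective measurements, and no minimum separation or brightness is assumed.

For comparison, direct imaging with a one-dimensional Gaussian $\psi$ samples a Gaussian mixture, for which the minimax $W_1$ error is of order $L^{-1/(4k-2)}$ \cite{heinrich,wu}. A worst-case $W_1$ accuracy $\delta$ thus costs of order $\delta^{-(4k-2)}$ photons with direct imaging and $\delta^{-2k}$ at the quantum limit. The case $k=2$ differs from Eq.~(\ref{exact}) because the centroid and the brightnesses are now unknown.

\section{\label{sec_attain}Attaining the limits}
In the two-source problem, SPADE records the Hermite-Gaussian mode index of each photon. The sum $Y$ of the $L$ indices is exactly Poisson with mean $L\theta^2/(16\sigma^2)$ \cite{tnl}. Define
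\begin{align}
\check\theta=\frac{4\sigma}{\sqrt L}\,d_Y,
\qquad
d_y=\frac{(y+0.58)\,y!}{\Gamma(y+3/2)}\quad\textrm{for }y\ge5,
\label{estimator}
\end{align}
with the first five values given by
\begin{align}
(d_0,d_1,d_2,d_3,d_4)=(0.5,\ 1.313,\ 1.508,\ 1.838,\ 2.116).
\end{align}
Appendix~\ref{app_exact} proves that
\begin{align}
\MSE(\theta)<\frac{4\sigma^2}{L}\quad\textrm{for all }\theta>0,
\label{upper}
\end{align}
while $\MSE(0)=4\sigma^2/L$. Together with Eq.~(\ref{old}), this gives Eq.~(\ref{exact}). In statistical terms, the minimax squared error for the square root of a Poisson mean is exactly $1/4$.

The value $d_0=1/2$ is the largest one allowed by the error at $\theta=0$, and it is the value used in the modified ML estimator of Ref.~\cite{tsang18}. For large $y$, $d_y$ behaves as $\sqrt{y+0.41}$, which resembles Anscombe's transform $\sqrt{y+3/8}$ \cite{anscombe}. The slightly larger offset makes the error approach its limit from below, and the Gamma-function form gives a Poisson expectation in closed form. The four remaining values are tuned to suppress the error at intermediate separations. The margin there is small, so the proof carries several decimal places, but every step can be checked by hand.

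For the $k$-source problem, the receiver works in a fixed space of $m$ modes, where $m$ does not depend on $L$ or $F$ and is supplied by Appendix~\ref{app_modes}. Let $\Pi$ be the projector onto this space and let $A_F\equiv\Pi\rho_F\Pi$. The photons are divided equally among
\begin{align}
T=1+\lceil\log_2k\rceil
\end{align}
rounds. Each round uses an orthonormal basis $\{e_i\}$ and shares its photons equally among $m^2$ settings, which count photons in
\begin{align}
e_i,\qquad\frac{e_i\pm e_j}{\sqrt2},\qquad\textrm{or}\qquad\frac{e_i\pm\mathrm ie_j}{\sqrt2}\qquad(i<j).
\end{align}
The counts and count differences give an unbiased Hermitian estimate $\check A$ of $A_F$. The first basis is arbitrary, and each later basis is an eigenbasis of the preceding $\check A$. Finally, $\check F$ is fitted to the last $\check A$, as specified in Appendix~\ref{app_rounds}. This procedure attains the upper bound in Eq.~(\ref{many}).

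Interfering pairs of modes goes back to Ref.~\cite{tsang17}, and measuring in an estimated eigenbasis is the principle of adaptive tomography \cite{mahler,chen}. What is new here is the guarantee on the recovered sources, together with the bound on the number of rounds.

\section{Conclusion}
The quantum limit $4\sigma^2/L$ is the exact minimax error for two-source separation estimation, and SPADE attains it at every photon number. For $k$ arbitrary sources, the quantum minimax error is of order $L^{-1/k}$, and a few rounds of mode sorting match every collective measurement up to a constant factor.

I have not determined the sharp constant for direct imaging, nor the constants in Eq.~(\ref{many}), where $C$ and $m$ come from a compactness argument. All the results assume ideal optics and detectors, and the effect of crosstalk and background noise on the minimax errors is left open.

\appendix

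\section{\label{app_exact}Proof of Eq.~(\ref{upper})}
Put $s=\theta\sqrt L/(4\sigma)$, so that $Y$ has mean $s^2$. The claim is that
\begin{align}
H(s)\equiv e^{s^2}\left[\E(d_Y-s)^2-\tfrac14\right]<0\quad\textrm{for }s>0.
\end{align}

\subsection{Reduction to a finite sum}
For all $y\ge0$, define $a_y\equiv(y+0.58)\,y!/\Gamma(y+3/2)$, so that
\[
\frac{a_y}{y!}=\frac1{\Gamma(y+1/2)}+\frac{0.08}{\Gamma(y+3/2)}.
\]
The series $e^{s^2}\erf s=\sum_ys^{2y+1}/\Gamma(y+3/2)$ gives
\begin{align}
s\sum_{y\ge0}a_y\frac{s^{2y}}{y!}=\frac{s}{\sqrt\pi}+(s^2+0.08)e^{s^2}\erf s.
\end{align}
Expand the square in $H$ and write $d_y^2-1/4=(d_y^2-y-0.41)+y+0.16$. Separating the $y=0$ term, with $a_0=1.16/\sqrt\pi$, I obtain
\begin{align}
H(s)&=h(s)+\sum_{y\ge1}\left[d_y^2-y-0.41+2s(a_y-d_y)\right]\frac{s^{2y}}{y!},
\label{H}\\
h(s)&\equiv g(s)-0.16-\left(1-\frac{0.32}{\sqrt\pi}\right)s,\\
g(s)&\equiv2(s^2+0.08)e^{s^2}\erfc s.
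\end{align}

For $y\ge5$ we have $d_y=a_y$, and I claim that $a_y^2<y+0.41$. Let $b_y=y!/\Gamma(y+1/2)$, $x=4y+1$, and $U_y=(2x^2+1)/(8x)$, a truncation of Brouncker's continued fraction for $b_y^2$. Since $b_{y+1}/b_y=(x+3)/(x+1)$ and
\[
(x+3)^2(x+4)(2x^2+1)-(x+1)^2x\left[2(x+4)^2+1\right]=36,
\]
the ratio $b_y^2/U_y$ increases with $y$. Its limit is 1, so $b_y^2<U_y$. With $u=y+1/2$ and $a_y=b_y(1+0.08/u)$, it follows that
\[
u(a_y^2-y-0.41)<\frac{(1+0.08/u)^2}{32-8/u}-0.0336.
\]
The fraction decreases with $u$ and is less than $0.0334$ at $u=6.5$. This proves the claim for $y\ge6$, and $a_5^2=5.40993\ldots$ settles $y=5$.

The terms with $y\ge5$ in Eq.~(\ref{H}) may thus be dropped. For the others, use
\[
(a_1,a_2,a_3,a_4)\approx(1.18855939,\ 1.55264973,\ 1.84667311,\ 2.10000318)
\]
and round each coefficient upward. The result is $H\le h+f$ for $s\ge0$, where
\begin{align}
f(s)\equiv{}&0.313969s^2-0.248881s^3-0.067968s^4+0.04465s^5\nonumber\\
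&-0.005292s^6+0.002892s^7+0.002811s^8-0.001333s^9.
\end{align}
Expanding about $1.2$ and again rounding upward gives, for $t\ge0$,
\begin{align}
f(1.2+t)\le{}&-0.008016-0.318071t-0.348104t^2+0.152186t^3\nonumber\\
&+0.250622t^4+0.017739t^5-0.061147t^6\nonumber\\
&-0.039225t^7-0.011585t^8-0.001333t^9.
\label{shift}
\end{align}

\subsection{Bounds on $h$}
First, I show that
\begin{align}
h'''(s)\le0\quad\textrm{for }0\le s\le1.5.
\label{third}
\end{align}
Let $I_n=\int_0^\infty u^ne^{-u^2-2su}du$, so that $e^{s^2}\erfc s=2I_0/\sqrt\pi$. Integration by parts gives $2I_1+2sI_0=1$ and $2I_{n+2}+2sI_{n+1}=(n+1)I_n$. Therefore
\[
g=\frac{2s+4(I_2-0.42I_0)}{\sqrt\pi},
\qquad
h'''=-\frac{32}{\sqrt\pi}(I_5-0.42I_3).
\]
The recurrence with $n=3$ and the inequality $I_4^2\le I_3I_5$ show that $r=\sqrt{I_5/I_3}$ obeys $r^2+sr\ge2$. For $s\le1.5$ this forces $r>0.8$, and Eq.~(\ref{third}) follows.

The function $E(s)=e^{s^2}\erfc s$ satisfies $E'=2sE-2/\sqrt\pi$, and $E(1.2)=0.37853742$ to eight decimals. Hence, with errors below $3\times10^{-7}$,
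\begin{align}
h(1.2)\approx0.0074025,\quad h'(1.2)\approx0.3290566,\quad\tfrac12h''(1.2)\approx0.0502032.
\label{values}
\end{align}

Second, I show that
\begin{align}
g(s)\le\ell(s)\equiv1.17s-0.254\quad\textrm{for }s\ge1.5.
\label{linear}
\end{align}
Let $q=s^2+0.08$ and $\Phi=e^{-s^2}\ell/(2q)-\erfc s$. Then $\Phi'=-e^{-s^2}N/q^2$, where
\[
N=s\ell(1+q)-0.585q-2q^2/\sqrt\pi.
\]
Using $2/\sqrt\pi<1.1284$ and $s=2+v$, I find
\[
N\ge0.02316224+0.001104v-0.027544v^2+0.0788v^3+0.0416v^4.
\]
For $|v|\le1/2$, the three middle terms total less than $0.018$ in magnitude. For $v\ge1/2$, the cubic term exceeds the quadratic one in magnitude. Thus $N>0$ for $s\ge1.5$, so $\Phi$ decreases to its limit 0 and is positive. This is Eq.~(\ref{linear}).

\subsection{The three intervals}
\emph{Case $0<s\le1.2$.} Interpolate $h$ by the quadratic that matches $h(0)=0$, $h(1.2)$, and $h'(1.2)$. The remainder is $h'''(\xi)s(s-1.2)^2/6\le0$, so Eq.~(\ref{values}) gives $h(s)\le-0.31671s+0.26908s^2$. Consequently
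\[
H(s)\le sV(s),\qquad V(s)\equiv-0.31671+0.26908s+f(s)/s.
\]
One has $V(1.2)<-0.0004$, $V'(1.2)>0.009$, and
\begin{align*}
V''={}&(-0.497762-0.407808s+0.5358s^2)\\
&+s^3(-0.10584+0.08676s)+s^3(0.118062s^2-0.074648s^3).
\end{align*}
On $[0,1.2]$, the first bracket is convex and below $-0.21$ at both endpoints. The second is negative, and the third has a maximum below $0.05$. Hence $V''<-0.21+0.05(1.2)^3<0$. The concave function $V$ lies below its tangent at $1.2$, so it is negative throughout the interval.

\emph{Case $1.2\le s\le1.5$.} Put $t=s-1.2$. Equations~(\ref{third}) and (\ref{values}) give
\[
h\le0.007403+0.329057t+0.050204t^2.
\]
Add Eq.~(\ref{shift}) and drop its last four terms. For $t\le0.3$, the terms of degrees 3 to 5 total at most $0.07t^2$. Therefore
\[
H\le-0.0006+0.011t-0.22t^2<0,
\]
since the discriminant is negative.

\emph{Case $s\ge1.5$.} Now $t\ge0.3$, and Eq.~(\ref{linear}) gives $h\le0.0066492+0.350541t$. Adding Eq.~(\ref{shift}) and rounding upward to four decimals yields $10^4H\le-B(t)$, with
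\begin{align*}
B(t)={}&13-325t+3481t^2-1522t^3-2507t^4-178t^5\\
&+611t^6+392t^7+115t^8+13t^9.
\end{align*}
Two divisions by $t-1.1$ give
\begin{align*}
B(t)={}&\beta_0-\beta_1(t-1.1)+(t-1.1)^2w(t),\\
w(t)={}&13t^7+143.6t^6+692.19t^5+1960.062t^4+3296.5865t^3\\
&+2373.81528t^2-288.476049t-25.9637966,
\end{align*}
where $\beta_0=8.045\ldots$ and $\beta_1=33.064\ldots$. For $t\ge0.3$, we have $w(t)\ge2373t^2-289t-26>100$. Since $\beta_1^2<400\beta_0$, it follows that $B(t)>0$. This completes the proof.

\section{\label{app_direct}Proof of Eq.~(\ref{direct})}
Let $f_\theta$ be the density of one photon's position. Its Fisher information obeys $J(\theta)\le\theta^2/(8\sigma^4)$ \cite{bettens,tsang18}. The vector $\sqrt{f_\theta}$ moves on the unit sphere of $L^2$ with speed $\sqrt J/2$, so its angle from $\sqrt{f_0}$ is at most $\theta^2/(8\sqrt2\sigma^2)$. Choose $\theta_1^2=8\sigma^2/\sqrt L$, for which this bound is $\phi=1/\sqrt{2L}$.

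Let $P_0$ and $P_1$ be the $L$-photon densities at separations 0 and $\theta_1$. Minimizing over the estimate at each outcome and then applying the Cauchy-Schwarz inequality gives
\[
\frac{\MSE(0)+\MSE(\theta_1)}2
\ge\frac{\theta_1^2}2\int\frac{P_0P_1}{P_0+P_1}
\ge\frac{\theta_1^2}4\left(\int\sqrt{P_0P_1}\right)^2
\ge\frac{\theta_1^2}4\cos^{2L}\phi.
\]
This is the first inequality. Because $-\phi^{-2}\ln\cos\phi$ increases with $\phi$, the factor $2\cos^{2L}\phi$ is smallest at $L=1$, where it equals $1+\cos\sqrt2>1.155$.

\section{\label{app_lower}Proof of the lower bound in Eq.~(\ref{many})}
I combine moment matching \cite{heinrich,wu} with a purification in the spirit of Ref.~\cite{tsang19}. Assign the weight $2^{2-2k}\binom{2k-1}{j}$ to the point $j/(2k-1)$, for $j=0,\dots,2k-1$. The even $j$ form a probability measure $F_0$, and the odd $j$ form another, $G_0$. Each has $k$ atoms. Their moments agree up to order $2k-2$, because the $(2k-1)$th finite difference annihilates polynomials of lower degree.

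Polynomials of degree less than $k$ span both $L^2(F_0)$ and $L^2(G_0)$, and they have the same inner products in the two spaces. The map $U$ that sends each such polynomial to itself is therefore unitary.

Let $F$ and $G$ be the images of $F_0$ and $G_0$ under $z\mapsto\Delta z\mathbf n$, where $0<\Delta\le1$ and $\mathbf n$ is the axis along which $\psi$ is differentiable. Then $W_p(F,G)\ge\Delta/(2k-1)$. The function $z\mapsto\psi_{\Delta z\mathbf n}$ defines a purification $\Psi_F\in L^2(F_0)\otimes L^2(\mathbb R^D)$ of $\rho_F$, and likewise a purification $\Psi_G$ of $\rho_G$. Its Taylor polynomial of degree $k-1$ is preserved by $U$, so only the remainders contribute to
\[
\|U\Psi_F-\Psi_G\|\le\gamma\equiv\frac{2\Delta^k}{k!}\|\partial_{\mathbf n}^k\psi\|.
\]
Take $\Delta=cL^{-1/(2k)}$ with $c$ small enough that $L\gamma^2\le1/4$. The $L$-fold purifications then have an overlap of at least $(1-\gamma^2/2)^L\ge7/8$, so the trace distance between $\rho_F^{\otimes L}$ and $\rho_G^{\otimes L}$ is below $1/2$.

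The two error probabilities of any test between these states thus sum to at least $1/2$. Apply this to the test that picks whichever of $F$ and $G$ is closer to $\check F$. Under one of the two hypotheses, the estimation error is at least $W_p(F,G)/2$ with probability at least $1/4$. The worst-case mean-square error is therefore at least $\Delta^2/[16(2k-1)^2]$.

\section{\label{app_upper}Proof of the upper bound in Eq.~(\ref{many})}

\subsection{\label{app_modes}Choice of the modes}
For a complex measure $\nu$ on at most $2k$ points of the unit ball, let $|\nu|_*$ be the maximum of $|\int x^\alpha d\nu|$ over $\alpha\in\{0,\dots,2k-1\}^D$. I claim that there is a finite-rank projector $\Pi$ such that
\begin{align}
|\nu|_*\le C\left\|\Pi\int\psi_x\,d\nu(x)\right\|\quad\textrm{for all such }\nu.
\label{modes}
\end{align}

Tile frequency space by unit cubes and choose an orthonormal basis of $L^2$ on each cube. Enumerate the union of these bases, and let $\Pi_n$ project onto the first $n$ modes. If the claim fails, there are measures $\nu_n$ with $|\nu_n|_*=1$ and $\|\Pi_n\int\psi_xd\nu_n\|\to0$.

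Consider the entire functions $\hat\nu_n(\xi)=\int e^{-\mathrm i\xi\cdot x}d\nu_n$. On the support of $\nu_n$, each factor $e^{-\mathrm i\xi_jx_j}$ equals its Newton interpolation polynomial in $x_j$, of degree at most $2k-1$. Divided differences are bounded by derivatives, so the coefficients are bounded, independently of the nodes, for $\xi$ in any compact subset of $\mathbb C^D$. Since $|\nu_n|_*=1$, the $\hat\nu_n$ are locally uniformly bounded.

By Montel's theorem, a subsequence converges locally uniformly to an entire function $\Lambda$. The derivatives at the origin also converge, so $\Lambda\not\equiv0$, and hence $\Lambda\ne0$ almost everywhere on $\mathbb R^D$. But $\int\psi_xd\nu_n$ has the Fourier transform $\hat\psi\hat\nu_n$, so $\hat\psi\Lambda$ is orthogonal to every basis function on every cube. This forces $\psi=0$, a contradiction.

Now let $S$ be a set of at most $2k$ points in the ball, and let $a$ be a polynomial of degree at most $k$ with coefficients bounded by $C$. By Eq.~(\ref{modes}), the functional $\Pi\int\psi_xd\nu\mapsto\int a\,d\nu$, for $\nu$ supported on $S$, is well defined and has norm at most $C$. There is thus a vector $\varphi$ in the range of $\Pi$ with
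\begin{align}
\|\varphi\|\le C,\qquad\langle\varphi|\psi_x\rangle=a(x)\quad\textrm{for }x\in S.
\label{represent}
\end{align}

\subsection{\label{app_rounds}The adaptive rounds}
I may assume $L\ge Tm^2$, since the loss is bounded. Write $A=A_F$ and $\|\varphi\|_F^2=\langle\varphi|A_F|\varphi\rangle$.

In a two-mode setting, score each photon $\pm1$ according to its output mode, and 0 if it is in neither. Up to a sign, the mean score is twice the real or imaginary part of $A_{ij}$, and the second moment is $A_{ii}+A_{jj}$. In a one-mode setting, both moments of the count per photon equal $A_{ii}$. Conditioned on the earlier rounds, therefore,
\[
\E|\check A_{ij}-A_{ij}|^2\le C(A_{ii}+A_{jj})/L.
\]
Let $\epsilon$ be the smallest number, not less than $L^{-1/2}$, such that
\begin{align}
|\check A_{ij}-A_{ij}|\le\epsilon\sqrt{A_{ii}+A_{jj}}
\label{entries}
\end{align}
for every entry in every round. Summing over the $Tm^2$ entries gives $\E\epsilon^2\le C/L$. I will show that, for every outcome,
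\begin{align}
W_k^k(\check F,F)\le C\epsilon.
\label{goal}
\end{align}
The upper bound then follows from $W_p\le W_k$ and Jensen's inequality. Equation~(\ref{goal}) is trivial for $\epsilon>1$, so assume $\epsilon\le1$.

Define $\eta_1=1$ and $\eta_{r+1}=\epsilon\sqrt{\eta_r}$, so that $\sqrt{\eta_r}=\epsilon^{1-2^{1-r}}$. I claim that the diagonal part of $A$ in the basis of round $r$ obeys the operator inequality $\diag A\le C(A+\eta_r)$. This is clear for $r=1$. If it holds in round $r$, then Eq.~(\ref{entries}) and the Cauchy-Schwarz inequality give, for unit vectors in the range of $\Pi$,
\begin{align}
|\langle\varphi|\check A-A|\chi\rangle|\le C\epsilon\left(\|\varphi\|_F+\|\chi\|_F+\sqrt{\eta_r}\right).
\label{round}
\end{align}
For $\chi=\varphi$, the right side is at most $\|\varphi\|_F^2/2+C\eta_{r+1}$, because $\epsilon^2\le\eta_{r+1}$. Hence
\[
A/2-C\eta_{r+1}\le\check A\le3A/2+C\eta_{r+1}.
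\]
Taking diagonal parts in the eigenbasis of $\check A$ preserves operator order and leaves $\check A$ unchanged. In that basis, $\diag A\le2\check A+C\eta_{r+1}\le3A+C\eta_{r+1}$, which completes the induction.

In the last round, $\sqrt{\eta_T}\le\epsilon^{1-1/k}$ because $2^{T-1}\ge k$. Using the last $\check A$, define $\delta(G)$ for $G\in\mathcal F_k$ as the smallest $\delta\ge0$ such that
\[
|\langle\varphi|\check A-A_G|\chi\rangle|\le\delta\left(\|\varphi\|_G+\|\chi\|_G+\delta^{1-1/k}\right)
\]
for all unit $\varphi$ and $\chi$. The estimator is any $\check F\in\mathcal F_k$ with $\delta(\check F)\le\inf_G\delta(G)+L^{-1/2}$. It depends only on the data. Equation~(\ref{round}) gives $\delta(F)\le C\epsilon$, so $\delta(\check F)\le C\epsilon$ as well.

From now on, write $G=\check F$. The triangle inequality yields
\[
|\langle\varphi|A_F-A_G|\chi\rangle|\le C\epsilon\left(\|\varphi\|_F+\|\chi\|_F+\|\varphi\|_G+\|\chi\|_G+\epsilon^{1-1/k}\right).
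\]
For $x,y\ge0$, the inequality $|x^2-y^2|\le\alpha(x+y)+\beta$ implies $|x-y|\le\alpha+\sqrt\beta$. Setting $\chi=\varphi$ thus shows that the two seminorms of any unit vector differ by at most $C\epsilon^{1-1/k}$. It follows that
\begin{align}
|\langle\varphi|A_F-A_G|\chi\rangle|\le C\epsilon\left(\|\varphi\|_F+\|\chi\|_G+\epsilon^{1-1/k}\right).
\label{bilinear}
\end{align}
By homogeneity, this also holds for vectors of norm at most $C$.

\subsection{From the modes to the sources}
Let $S$ be the union of the supports of $F$ and $G$. There is a unit vector $\mathbf n$ with $|\mathbf n\cdot(x-x')|\ge c|x-x'|$ for all $x,x'\in S$, since for small $c$ a union bound shows that a random direction works with positive probability. Projection onto $\mathbf n$ is injective on $S$ and reduces $W_k$ by at most a constant factor; Ref.~\cite{doss} uses a similar slicing argument. I may therefore replace $F$, $G$, and $S$ by their projections onto $[-1,1]$.

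Put $\nu=F-G$. Let $a$ and $b$ be polynomials of degree at most $k$ with bounded coefficients. Representing $a$ and the conjugate of $b$ through Eq.~(\ref{represent}) turns Eq.~(\ref{bilinear}) into
\begin{align}
\left|\int ab\,d\nu\right|\le C\epsilon\left(\|a\|_{L^2(F)}+\|b\|_{L^2(G)}+\epsilon^{1-1/k}\right).
\label{poly}
\end{align}

Let $P$ and $Q$ be monic polynomials of degree $k$ whose roots are the atoms of $F$ and $G$, respectively, repeated if necessary. For complex $z\notin S$ with $|z|\le3$, define $P_z(u)=[P(z)-P(u)]/(z-u)$, and define $Q_z$ likewise. All these polynomials have bounded coefficients. Since $PQ$ vanishes on $S$,
\begin{align}
\frac1{z-u}=\frac{P_z(u)}{P(z)}+\frac{P(u)Q_z(u)}{P(z)Q(z)}\quad\textrm{for }u\in S.
\end{align}
Let $r$ be the distance from $z$ to $S$. Then $|P(z)|\ge r^k$ and $|Q(z)|\ge r^k$, while $\|P\|_{L^2(F)}=0$ and $\|Q_z\|_{L^2(G)}\le|Q(z)|/r$. Applying Eq.~(\ref{poly}) to the pairs $(P_z,1)$ and $(P,Q_z)$ gives
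\begin{align}
\left|\int\frac{d\nu(u)}{z-u}\right|\le C\epsilon\left(r^{-k}+r^{-k-1}+\epsilon^{1-1/k}r^{-2k}\right).
\label{resolvent}
\end{align}

Consider a gap between consecutive points of $S$, with length $\lambda$ and midpoint $u_0$. I claim that
\begin{align}
\lambda^k\,|\nu((-\infty,u_0])|\le C\epsilon.
\label{gap}
\end{align}
This is immediate if $\lambda^k\le\epsilon$. Otherwise, use Cauchy's formula to express $\nu((-\infty,u_0])$ as the integral of $(2\pi\mathrm i)^{-1}\int d\nu(u)/(z-u)$ around the rectangle with corners $-2\pm\mathrm i$ and $u_0\pm\mathrm i$. On this contour $\epsilon^{1/k}/2\le r\le4$, so the right side of Eq.~(\ref{resolvent}) is at most $C\epsilon r^{-k-1}$. Three sides have $r\ge1$ and contribute at most $C\epsilon$. The fourth contributes at most
\[
C\epsilon\int_{-\infty}^\infty(\lambda^2/4+\tau^2)^{-(k+1)/2}d\tau\le C\epsilon\lambda^{-k}.
\]
Since $\lambda\le2$, this proves Eq.~(\ref{gap}).

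Finally, couple $X\sim F$ and $X'\sim G$ monotonically. A given gap lies between $X$ and $X'$ with probability $|\nu((-\infty,u_0])|$, and $|X-X'|$ is the sum of the lengths of such gaps. There are fewer than $2k$ gaps, so
\[
W_k^k(F,G)\le(2k)^{k-1}\sum_{\textrm{gaps}}\lambda^k\,|\nu((-\infty,u_0])|\le C\epsilon.
\]
This establishes Eq.~(\ref{goal}) and completes the proof.

\end{document}
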